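\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{exa}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\ideal}[1]{{\left\langle#1\right\rangle}}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[On the Dimca--Greuel inequality]{On the Dimca--Greuel inequality for complete intersection curves}
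\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dimca and Greuel asked whether the Milnor and Tjurina numbers of a plane curve singularity satisfy $\mu/\tau<4/3$.
Almir\'on proved this and raised the same question for complete intersection curves.
We show that the answer is negative, already for irreducible curves in three-space.
In large embedding dimension we construct irreducible curves for which $\mu/\tau$ exceeds any given number below $\sqrt2$.
For ordinary multiple points whose tangent cone is a reduced complete intersection, we prove that $\mu/\tau<\sqrt2$ and that this bound is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

Dimca and Greuel~\cite{DG18} drew attention to the quotient of the Milnor and Tjurina numbers of a curve singularity.
Let $C\subset(\CC^{r+1},0)$ be a singular reduced complete intersection curve with equations $f_1,\dots,f_r$.
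Its Milnor number $\mu$ is the first Betti number of a Milnor fiber.
Its Tjurina number
\begin{equation}\label{tau}
\tau=\dim_\CC\coker\Bigl((\p f_i/\p x_j)\colon\OO_C^{r+1}\to\OO_C^r\Bigr)
\end{equation}
is the dimension of the base of a semiuniversal deformation.
It is classical that $\tau\le\mu\le2\tau$.
For plane curves, Dimca and Greuel proposed the inequality
\begin{equation}\label{DG}
\frac\mu\tau<\frac43.
\end{equation}
It was proved for plane branches by Alberich-Carrami\~nana, Almir\'on, Blanco and Melle-Hern\'andez~\cite{AABM21} and by Genzmer and Hernandes~\cite{GH20}, and for all plane curves by Almir\'on~\cite{Alm22}.
General ordinary multiple points of large multiplicity show that the constant is optimal (see \cite{BGM88}).

Almir\'on~\cite{Alm22} posed the problem of finding the optimal bounds for $\mu/\tau$ on isolated complete intersection singularities.
In particular, he asked whether \eqref{DG}, or equivalently $\mu-\tau<\mu/4$, holds for all complete intersection curves.
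For hypersurfaces of any dimension, a sharp bound was recently found by Ma and Zuo~\cite{MZ26}.
Here we answer the question on curves in the negative, and we determine the constant that replaces $4/3$ for ordinary multiple points.

We call $C$ \emph{ordinary} if it has equations whose initial forms define a reduced complete intersection curve.
For plane curves this is the usual notion of an ordinary multiple point.

\begin{thm}\label{main}
Consider singular reduced complete intersection curve germs.
\begin{enumerate}
\item[(a)] The supremum of $\mu/\tau$ over irreducible curves in $(\CC^3,0)$ is at least $(1+\sqrt3)/2$.
In particular, \eqref{DG} fails for such curves.
\item[(b)] The supremum of $\mu/\tau$ over irreducible curves of arbitrary embedding dimension is at least $\sqrt2$.
\item[(c)] Every ordinary curve satisfies $\mu/\tau<\sqrt2$, and the supremum of $\mu/\tau$ over ordinary curves equals $\sqrt2$.
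\end{enumerate}
\end{thm}

A specific counterexample to \eqref{DG} is the curve
\[
z^{13}=x^{13}+y^{13},\qquad x^{100}+y^{100}+(x+cy)^{101}=0,
\]
where $c$ is transcendental.
It has $\mu=143001$ and $\tau\le106077$ (see Example~\ref{explicit}).
We do not know whether the upper bound in (c) extends to curves that are not ordinary.

In \S\ref{forms} we express $\mu$ and $\tau$ in terms of regular differential forms and the Jacobian ideal.
In \S\ref{kummer} we apply these expressions to the curves obtained from a plane curve by extracting roots of binary forms.
This reduces the estimate of $\tau$ to the colength of three binary forms, which is computed in \S\ref{binary}.
The upper bound in (c) is proved in \S\ref{ordinary} by counting jets, and the proof of Theorem~\ref{main} is completed in \S\ref{extremal}.

\section{Regular differential forms and Jacobian ideals}\label{forms}

The two lemmas of this section are well known.
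We write $\ell(-)$ for the dimension over $\CC$.
Let $C$ be as in the introduction, with normalization $\tilde C$ and $\delta:=\ell(\OO_{\tilde C}/\OO_C)$.
Denote by $\Delta_j$ the maximal minor of the Jacobian matrix that omits the $j$th column, and by
\[
J_C:=\ideal{\Delta_1,\dots,\Delta_{r+1}}\subseteq\OO_C
\]
the \emph{Jacobian ideal}.
The module of regular differential $1$-forms on $C$ is free of rank one.
It is generated by the meromorphic form $\omega_C$ characterized by
\begin{equation}\label{gen}
dx_j=(-1)^j\Delta_j\,\omega_C,\qquad j=1,\dots,r+1.
\end{equation}

Let $t_1,\dots,t_s$ be uniformizers of the branches of $\tilde C$.
For a meromorphic $1$-form $\alpha$ which is non-zero on each branch, we define its \emph{logarithmic pole order} by
\[
p(\alpha):=-\sum_{\nu=1}^s\ord_{t_\nu}\frac{\alpha}{dt_\nu/t_\nu}.
\]
Pulling back along a finite flat map of reduced curves multiplies $p$ by the degree of the map.

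\begin{lem}\label{mu}
We have $\mu(C)=p(\omega_C)+1$.
\end{lem}

\begin{proof}
Let $\cc$ be the conductor of $C$.
Since $C$ is Gorenstein, $\cc\,\omega_C=\Omega^1_{\tilde C}$ and $\ell(\OO_{\tilde C}/\cc)=2\delta$ (see \cite[Ch.~IV]{Ser88}).
Hence $p(\omega_C)=2\delta-s$.
Now use Milnor's formula $\mu=2\delta-s+1$ (see \cite[Prop.~1.2.1]{BG80}).
\end{proof}

By \eqref{gen}, the colength of $J_C$ is the colength of the image of the K\"ahler forms in the regular forms.
Duality identifies it with the Tjurina number (see \cite{Gre80}).

\begin{lem}\label{jac}
We have $\tau(C)=\ell(\OO_C/J_C)$.
\end{lem}

\begin{proof}
After a general linear change of the equations, the surface $S$ defined by $f_1,\dots,f_{r-1}$ has at most an isolated singularity, and $f_r$ has no critical point on $S\setminus\{0\}$.
So the maximal minors of the Jacobian matrix generate an ideal $\jj\subset\OO_S$ of finite colength.
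Dualizing the Hilbert--Burch resolution of $\OO_S/\jj$ gives
\[
M:=\coker\bigl((\p f_i/\p x_j)\colon\OO_S^{r+1}\to\OO_S^r\bigr)\cong\Ext^2_{\OO_S}(\OO_S/\jj,\OO_S).
\]
As $S$ is Gorenstein, $M$ is the Matlis dual of $\OO_S/\jj$.
Multiplication by $f_r$ therefore has the same corank on $M$ as on $\OO_S/\jj$.
These coranks are $\tau(C)$ and $\ell(\OO_C/J_C)$.
\end{proof}

\section{Kummer covers of plane curves}\label{kummer}

Set $B:=\CC\{x,y\}$.
We use the notation
\[
E:=x\p_x+y\p_y,\qquad\{f,g\}:=f_xg_y-f_yg_x,\qquad I(f,g):=\ell(B/\ideal{f,g}).
\]
Let $f\in B$ define a reduced plane curve $C_0$.
Let $q_1,\dots,q_k$ be non-constant binary forms whose product $q$ is reduced and coprime to $f$.
Fix integers $n_1,\dots,n_k\ge2$ and set $N:=n_1\cdots n_k$.

\begin{dfn}
The \emph{Kummer cover} associated with these data is the curve $C\subset(\CC^{k+2},0)$ defined by
\begin{equation}\label{cover}
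f(x,y)=0,\qquad z_i^{n_i}=q_i(x,y),\quad i=1,\dots,k.
\end{equation}
\end{dfn}

The ring $\OO_C$ is free of rank $N$ over $\OO_{C_0}$, and the projection $\pi\colon C\to C_0$ is \'etale outside the origin.
Thus $C$ is a reduced complete intersection curve.
Set $\zeta:=\prod_iz_i^{n_i-1}$.
Up to non-zero constant factors, the maximal minors of the Jacobian matrix of \eqref{cover} are
\begin{equation}\label{minors}
f_x\zeta,\qquad f_y\zeta,\qquad\{f,q_i\}\,\zeta/z_i^{n_i-1},\quad i=1,\dots,k.
\end{equation}

\begin{prp}\label{kmu}
The Kummer cover has Milnor number
\[
\mu(C)=1+N\Bigl(\mu(C_0)-1+\sum_{i=1}^k\Bigl(1-\frac1{n_i}\Bigr)I(f,q_i)\Bigr).
\]
It is irreducible if $C_0$ is irreducible, the $n_i$ are pairwise coprime, and each $n_i$ is coprime to $I(f,q_i)$.
\end{prp}

\begin{proof}
By \eqref{gen} and \eqref{minors}, $\omega_C$ is a constant multiple of $\pi^*(\omega_{C_0})/\zeta$.
The orders of $z_i$ on the branches of $C$ add up to $N\,I(f,q_i)/n_i$.
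So the formula follows from Lemma~\ref{mu}, applied to $C$ and to $C_0$.

Under the additional hypotheses, let $\nu$ be the degree of a branch of $C$ over $C_0$.
On this branch $q_i$ has order $\nu\,I(f,q_i)$ and is an $n_i$th power.
Hence each $n_i$ divides $\nu$, and so $\nu=N$.
\end{proof}

To bound the Tjurina number we use the homogeneity of the $q_i$.
Consider the ideal
\[
\qq:=\ideal{(q/q_i)\,\p_xq_i,\ (q/q_i)\,\p_yq_i\mid i=1,\dots,k}\subseteq B.
\]
We shall need its colength in two cases.
Set $m:=\deg q$.
If $k=1$, then $\qq=\ideal{q_x,q_y}$.
If all $q_i$ are linear, then the $q/q_i$ are a basis of the forms of degree $m-1$.
It follows that
\begin{equation}\label{qq}
\ell(B/\qq)=
\begin{cases}
(m-1)^2,&\text{if }k=1,\\
m(m-1)/2,&\text{if }k=m.
\end{cases}
\end{equation}

\begin{prp}\label{ktau}
Set
\[
\Lambda:=\ell\bigl(B/\ideal{f,Ef,\{f,q\}}\bigr)+\ell(B/\qq).
\]
Then $\tau(C)\le N\Lambda$.
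If $k=1$, then also $\tau(C)\le(N-1)\Lambda+\tau(C_0)$.
\end{prp}

\begin{proof}
Consider the ideal
\[
\bb:=\ideal{f,\ qf_x,\ qf_y,\ (q/q_i)\{f,q_i\}\mid i=1,\dots,k}\subseteq B.
\]
By \eqref{cover} and \eqref{minors}, we have $\bb\OO_C\subseteq J_C$.
Lemma~\ref{jac} then gives $\tau(C)\le N\ell(B/\bb)$.
If $k=1$, then $1,z_1,\dots,z_1^{N-1}$ generate $\OO_C/J_C$ over $B$, and the last generator is annihilated by $\ideal{f,f_x,f_y}$.
In this case $\tau(C)\le(N-1)\ell(B/\bb)+\tau(C_0)$.

It remains to show that $\ell(B/\bb)\le\Lambda$.
By the Leibniz rule, $\{f,q\}\in\bb$.
For any $g\in B$, there are identities
\[
g_y\,Ef=x\{f,g\}+f_y\,Eg,\qquad g_x\,Ef=-y\{f,g\}+f_x\,Eg.
\]
Take $g=q_i$, so that $Eg$ is a multiple of $q_i$, and multiply by $q/q_i$.
This shows that $\qq\,Ef\subseteq\bb$.
Hence the cyclic module $(\bb+\ideal{Ef})/\bb$ has length at most $\ell(B/\qq)$.
Since $\bb+\ideal{Ef}$ contains $\ideal{f,Ef,\{f,q\}}$, the claim follows.
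\end{proof}

\section{Binary forms}\label{binary}

We now choose $f$ such that $\Lambda$ is small.
The device of lowering a Tjurina number by adding a power of a linear form goes back at least to Wahl~\cite{Wah85}.

We use the strong Lefschetz property in two variables (see \cite[Prop.~4.4]{HMNW03}).
It states that, on an Artinian graded quotient of $\CC[x,y]$, multiplication by any power of a general linear form has maximal rank in each degree.

\begin{lem}\label{three}
Let $G$ and $P$ be coprime binary forms of degrees $a,b\ge1$, and let $l$ be a general linear form.
If $|a-b|\le c\le a+b$, then
\[
\ell\bigl(B/\ideal{G,P,l^c}\bigr)=ab-\Bigl\lfloor\frac{(a+b-c)^2}4\Bigr\rfloor.
\]
\end{lem}

\begin{proof}
Write $u_+:=\max\{u,0\}$.
The algebra $B/\ideal{G,P}$ has length $ab$ and Hilbert function $h(t)=\min\{t+1,a,b,a+b-1-t\}_+$.
Set $n:=a+b-c$, so that $0\le n\le2\min\{a,b\}$.
Multiplication by $l^c$ then has rank
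\[
\sum_{t\ge0}\min\{h(t),h(t+c)\}=\sum_{t\ge0}\min\{t+1,n-1-t\}_+=\lfloor n^2/4\rfloor.\qedhere
\]
\end{proof}

Let $G$ be a reduced binary form of degree $d$ which is coprime to $q$.
Then $P:=\{G,q\}$ is a form of degree $d+m-2$ which is coprime to $G$.
Indeed, at a common zero of $G$ and $P$ other than the origin, $dq$ would be a multiple of $dG\ne0$.
Contracting with $E$ would give $q=0$ at this point.

\begin{prp}\label{plane}
Assume that $d>m\ge2$.
Let $l$ be a general linear form and set
\[
f:=G+l^s,\qquad s\in\{d-1,d+1\}.
\]
\begin{enumerate}
\item[(a)] If $s=d+1$, then $\mu(C_0)=(d-1)^2$ and $I(f,q_i)=d\deg q_i$.
\item[(b)] If $s=d-1$, then $C_0$ is irreducible, $\mu(C_0)=(d-1)(d-2)$ and $I(f,q_i)=(d-1)\deg q_i$.
\item[(c)] In both cases,
\[
\ell\bigl(B/\ideal{f,Ef,\{f,q\}}\bigr)\le d(d+m-1)-\Bigl\lfloor\frac{(d+m-2)^2}4\Bigr\rfloor.
\]
\end{enumerate}
\end{prp}

\begin{proof}
We may assume that $l$ does not divide $Gq$.
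Then the initial form of $f$ is coprime to $q$, which gives the intersection numbers.
In case (a), $C_0$ is an ordinary $d$-fold point.
In case (b), choose linear coordinates with $l=x$.
Then $f$ is semiquasihomogeneous with principal part $x^{d-1}+G(0,1)y^d$.
This proves (a) and (b).

Since $s\ne d$, we have $\ideal{f,Ef}=\ideal{G,l^s}$.
Moreover $l\{f,q\}\equiv lP$ modulo $l^s$.
As $l$ is a non-zero divisor modulo $G$, the colength in (c) is at most
\[
\ell\bigl(B/\ideal{G,lP,l^s}\bigr)=d+\ell\bigl(B/\ideal{G,P,l^{s-1}}\bigr).
\]
Now apply Lemma~\ref{three} with $a=d$, $b=d+m-2$ and $c\in\{d-2,d\}$.
\end{proof}

\begin{exa}\label{explicit}
Take $k=1$, $N=13$ and
\[
q=x^{13}+y^{13},\qquad G=x^{100}+y^{100},\qquad f=G+l^{101},\qquad l=x+cy,
\]
with $c$ transcendental.
The forms $G$ and $q$ are reduced and coprime.
For forms with rational coefficients, the condition on $l$ in Lemma~\ref{three} is a non-empty open condition defined over $\QQ$.
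So it is satisfied by our $l$.
Propositions~\ref{kmu} and \ref{plane} give
\[
\mu(C)=1+13\,(9801-1+1200)=143001.
\]
The ideal $\ideal{f,Ef,\{f,q\}}$ contains elements with initial forms $G$, $P$ and $l^{101}$.
The ideal $\ideal{f,f_x,f_y}$ contains elements with initial forms $G_x$, $G_y$ and $l^{101}$.
By Lemma~\ref{three} and \eqref{qq}, it follows that
\[
\Lambda\le(11100-3025)+144=8219,\qquad\tau(C_0)\le9801-2352=7449.
\]
Proposition~\ref{ktau} yields $\tau(C)\le12\cdot8219+7449=106077$.
Thus
\[
4\tau(C)\le424308<429003=3\mu(C).
\]
\end{exa}

\section{Ordinary multiple points}\label{ordinary}

In this section $C\subset(\CC^{r+1},0)$ is any singular ordinary complete intersection curve.
After eliminating the equations of order one, we may assume that the initial forms have degrees $2\le d_1\le\dots\le d_r$.
We set
\[
N:=d_1\cdots d_r,\qquad b_i:=d_i-1,\qquad b:=b_1+\dots+b_r.
\]
The tangent cone of $C$ consists of $N$ reduced lines, so $C$ has $N$ smooth branches.
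In general coordinates, $x_1$ has order $1$ and $\Delta_1$ has order $b$ on each of them.
By \eqref{gen} and Lemma~\ref{mu},
\begin{equation}\label{omu}
\mu=N(b-1)+1.
\end{equation}

It is convenient to write the Hilbert--Samuel function of $C$ as an expected value.
Let $Z_1,\dots,Z_r$ be independent random variables, with $Z_i$ uniformly distributed on $\{0,\dots,b_i\}$.
Set $Z:=Z_1+\dots+Z_r$ and
\[
\eta(t):=\EE\,(t-Z)_+,\qquad t\in\RR.
\]
The tangent cone has Hilbert series $(1-u)^{-1}\prod_i(1+u+\dots+u^{b_i})$.
Hence
\begin{equation}\label{HS}
\ell(\OO_C/\mm^t)=N\eta(t)
\end{equation}
for all integers $t$, where $\mm$ is the maximal ideal and $\mm^t:=\OO_C$ for $t\le0$.
Since $Z$ and $b-Z$ have the same distribution,
\begin{equation}\label{sym}
\eta(t)=\eta(b-t)+t-b/2.
\end{equation}

\begin{prp}\label{jets}
For every $g\in\RR$ we have $\tau\ge N(b-\Phi(g))$, where
\[
\Phi(g):=\eta(b-g)+\sum_{i=1}^r\bigl(\eta(g)-\eta(g-b_i)\bigr).
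\]
\end{prp}

\begin{proof}
The $i$th row of the Jacobian matrix has entries in $\mm^{b_i}$.
For each integer $t$, this matrix therefore induces a map
\[
(\OO_C/\mm^t)^{r+1}\to\bigoplus_{i=1}^r\OO_C/\mm^{t+b_i}
\]
whose cokernel is a quotient of the cokernel in \eqref{tau}.
By \eqref{HS},
\[
\tau/N\ge\sum_{i=1}^r\eta(t+b_i)-(r+1)\eta(t).
\]
The right-hand side is affine between consecutive integers, so the inequality holds for all real $t$.
For $t=b-g$ the right-hand side equals $b-\Phi(g)$ by \eqref{sym}.
\end{proof}

To estimate $\Phi$ we separate the equation of highest order from the others.
From now on, sums over $i$ range over $1\le i<r$.
Set
\[
d:=d_r,\qquad K:=\sum_ib_i,\qquad Y:=\sum_iZ_i-\frac K2,\qquad V:=\EE\,Y^2=\sum_i\frac{b_i(b_i+2)}{12}.
\]
Then $b=d+K-1$ and $\EE\,Y=0$.
For $w\in\RR$, define
\[
\psi(w):=\frac1{2d}\,\EE\,(w-Y)_+^2,\qquad\chi(w):=\frac1d\sum_i\int_0^{b_i}\EE\,(w-Y-v)_+\,dv.
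\]

\begin{lem}\label{split}
For $g=w+(K-1)/2$, we have
\begin{align}
\label{first}\Phi(g)&\le\chi(w)+\psi(w)+\psi(d-w),\\
\label{second}\Phi(g)&\le\chi(w)+2\psi(w)+d/2-w.
\end{align}
\end{lem}

\begin{proof}
Set $\rho(t):=\EE\,(t-\frac12-Z_r)_+$.
By independence,
\[
\eta(g-v)=\EE\,\rho(w-Y-v),\qquad\eta(b-g)=\EE\,\rho(d-w-Y).
\]
Let $U$ be uniformly distributed on $[0,1]$ and independent of $Z_r$.
Then $\rho(t)-\rho(t-1)$ is the probability that $Z_r+U\le t-\frac12$.
Since $Z_r+U$ is uniformly distributed on $[0,d]$, convexity of $u\mapsto u_+$ gives
\[
\rho(t)-\rho(t-1)\le\frac1d\Bigl(t-\frac12\Bigr)_+\le\frac1d\int_0^1(t-v)_+\,dv.
\]
Summing over integer shifts of $t$, we obtain
\[
\rho(t)-\rho(t-b_i)\le\frac1d\int_0^{b_i}(t-v)_+\,dv,\qquad\rho(t)\le\frac{t_+^2}{2d}.
\]
So the summands of $\Phi(g)$ with $i<r$ add up to at most $\chi(w)$.
The summand with $i=r$ is at most $\eta(g)\le\psi(w)$.
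Finally $\eta(b-g)\le\psi(d-w)$, and also $\eta(b-g)=\eta(g)+d/2-w$ by \eqref{sym}.
\end{proof}

We abbreviate
\[
\gamma:=1-\frac1{\sqrt2}=0.29289\ldots,\qquad\theta_N:=\frac1{\sqrt2}\Bigl(1-\frac1N\Bigr)-\gamma.
\]
The numbers $\theta_N$ increase with $N$, and
\[
\theta_2>0,\qquad\theta_4>0.237,\qquad\theta_8>0.325,\qquad\theta_{16}>0.37.
\]
Our aim is to find $g\in\RR$ such that
\begin{equation}\label{goal}
\Phi(g)\le\gamma(d+K)+\theta_N.
\end{equation}
We bound $u_+$ by a quadratic function if $K$ is small, and by an exponential function if $K$ is large.

\begin{lem}\label{small}
If $K\le3d/2$, then \eqref{goal} holds for some $g$.
\end{lem}

\begin{proof}
We apply \eqref{first} with $w:=\gamma d$.
Since $\gamma^2+(1-\gamma)^2=2\gamma$,
\[
\psi(w)+\psi(d-w)\le\frac{w^2+(d-w)^2+2V}{2d}=\gamma d+\frac Vd.
\]
For all real $X$ we have $(w-X)_+\le w-X+X^2/(4w)$.
Taking $X=Y+v$ gives
\[
\chi(w)\le\gamma K+\frac1d\sum_ib_i\Bigl(\frac V{4w}+\frac{b_i^2}{12w}-\frac{b_i}2\Bigr).
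\]
Adding these inequalities and inserting the value of $V$ yields
\[
\Phi(g)-\gamma(d+K)\le\frac1d\sum_ib_i\Bigl(\Bigl(1+\frac K{4\gamma d}\Bigr)\frac{b_i+2}{12}+\frac{b_i^2}{12\gamma d}-\frac{b_i}2\Bigr).
\]
As $1\le b_i\le d-1$, we have $b_i(d-b_i)\ge d-1\ge d/2$, that is, $b_i^2/d\le b_i-\frac12$.
Using $K\le3d/2$, the factor multiplying $b_i$ in the sum is therefore at most
\[
0.191\,(b_i+2)+0.285\,(b_i-0.5)-0.5\,b_i=0.2395-0.024\,b_i<0.216.
\]
Thus $\Phi(g)-\gamma(d+K)\le0.216\,K/d\le0.324$, which proves the claim if $N\ge8$.
If $N<8$, then either $r=1$ and $K=0$, or $r=2$, $K=1$ and $N\ge4$.
In both cases $0.216\,K/d\le\theta_N$.
\end{proof}

\begin{lem}\label{large}
If $K>3d/2$, then \eqref{goal} holds for some $g$.
\end{lem}

\begin{proof}
Note first that $N\ge16$.
Indeed, $N=2^{K+1}$ if $d=2$, and $N\ge d(K+1)\ge18$ if $d\ge3$.

Set $D:=d+1\ge3$ and $\lambda:=4/D$.
The function $\log(\sinh(u)/u)-u^2/6$ decreases for $u>0$.
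Hence
\[
\EE\,e^{-\lambda Y}=\prod_i\frac{\sinh(\lambda d_i/2)}{d_i\sinh(\lambda/2)}\le\prod_ie^{\lambda^2(d_i^2-1)/24}=e^{\lambda^2V/2},
\]
where again $1\le i<r$.
Together with $u_+\le e^{\lambda u-1}/\lambda$ and $u_+^2\le4e^{\lambda u-2}/\lambda^2$, this gives
\[
\chi(w)+2\psi(w)\le\frac M{d\lambda^2}\,e^{\lambda w-1+\lambda^2V/2},\qquad M:=\frac4e+\sum_i\bigl(1-e^{-\lambda b_i}\bigr).
\]
Choose $w$ such that this upper bound equals $1/\lambda$.
Then \eqref{second} yields
\[
\Phi(g)\le\frac d2+\frac{\lambda V}2+\frac1\lambda\log\frac M{d\lambda}.
\]
Write $M/(d\lambda)=(D/d)\cdot(5/4)\cdot(M/5)$ and use $\log(M/5)\le M/5-1$.
It follows that
\begin{equation}\label{log}
\Phi(g)\le\frac d2+\frac D4\log\frac Dd+D\Bigl(\frac{\log(5/4)-1}4+\frac1{5e}\Bigr)+\sum_ib_i\,\sigma(b_i),
\end{equation}
where
\[
\sigma(t):=\frac{t+2}{6D}+\frac D{20t}\bigl(1-e^{-4t/D}\bigr)=\frac{t+2}{6D}+\frac15\int_0^1e^{-4tv/D}\,dv.
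\]
The second term on the right of \eqref{log} decreases with $d$, so it is at most $\frac34\log\frac32<0.305$.
The third term is at most $-0.12\,D$.
Hence the first three terms add up to at most $0.38\,d+0.185$.

The function $\sigma$ is convex and $1\le b_i\le D-2$, so it suffices to bound $\sigma$ at the end points.
Using $(1-e^{-u})/u\le2/(2+u)$ for $u>0$, we find that
\[
\sigma(1)\le\frac1{2D}+\frac D{5(D+2)}\le0.2+\frac{0.26}D.
\]
For $D=3$ the two end points coincide, and for $D\ge4$ we have
\[
\sigma(D-2)\le\frac16+\frac D{20(D-2)}\le\frac{13}{60}+\frac{0.2}D.
\]
Thus $\sigma(b_i)\le0.217+0.21/D<\gamma$ for all $i<r$.
Since $K>3d/2$, we conclude that
\begin{align*}
\Phi(g)-\gamma(d+K)&\le(0.38-\gamma)\,d+0.185-\Bigl(\gamma-0.217-\frac{0.21}D\Bigr)\frac{3d}2\\
&\le-0.026\,d+0.185+0.315\,\frac d{d+1}.
\end{align*}
Finally $d/(d+1)\le(d+9)/16$, so the last expression is less than $0.363<\theta_{16}$.
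\end{proof}

\begin{prp}\label{upper}
Every singular ordinary complete intersection curve satisfies $\mu<\sqrt2\,\tau$.
\end{prp}

\begin{proof}
By Lemmas~\ref{small} and \ref{large}, there is a $g$ with $\Phi(g)\le\gamma(b+1)+\theta_N$.
Proposition~\ref{jets} and \eqref{omu} give
\[
\tau\ge N\bigl(b-\gamma(b+1)-\theta_N\bigr)=\frac{N(b-1)+1}{\sqrt2}=\frac\mu{\sqrt2}.
\]
Equality is impossible since $\mu$ and $\tau$ are positive integers.
\end{proof}

\section{Curves with large quotient}\label{extremal}

It remains to let the degrees in the construction of \S\ref{kummer} and \S\ref{binary} tend to infinity.
We return to the notation of these sections.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $0<\varepsilon<1$.
For large $d$ set $m:=\lfloor\varepsilon d\rfloor$.
Choose reduced coprime forms $G$ and $q$ of degrees $d$ and $m$, and let $f=G+l^s$ be as in Proposition~\ref{plane}.
Let $C$ be a Kummer cover with all $n_i\ge d$, where either $k=1$ or $k=m$.
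By Propositions~\ref{kmu} and \ref{plane},
\[
\mu(C)/N=(1+\varepsilon)\,d^2+O(d).
\]
By Propositions~\ref{ktau} and \ref{plane},
\[
\tau(C)/N\le\frac{3+2\varepsilon-\varepsilon^2}4\,d^2+\ell(B/\qq)+O(d).
\]
The implied constants do not depend on the $n_i$.
With \eqref{qq} it follows that
\begin{equation}\label{limit}
\liminf_{d\to\infty}\frac{\mu(C)}{\tau(C)}\ge
\begin{cases}
4(1+\varepsilon)/(3+2\varepsilon+3\varepsilon^2),&\text{if }k=1,\\
4(1+\varepsilon)/(3+2\varepsilon+\varepsilon^2),&\text{if }k=m.
\end{cases}
\end{equation}
The first expression equals $(1+\sqrt3)/2$ for $\varepsilon=2/\sqrt3-1$.
The second equals $\sqrt2$ for $\varepsilon=\sqrt2-1$.

To prove (a) and (b), take $s=d-1$ and let the $n_i$ be distinct primes greater than $d$.
Then $C$ is irreducible by Propositions~\ref{kmu} and \ref{plane}.(b).
For $k=1$ it lies in $(\CC^3,0)$.
So both statements follow from \eqref{limit}.

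The inequality in (c) is Proposition~\ref{upper}.
To see that it is optimal, take $k=m$, $s=d+1$ and $n_1=\dots=n_m=d$.
The equations $z_1^d=q_1$ and $z_2^d=q_2$ express $x$ and $y$ as forms of degree $d$ in $z_1,z_2$.
After eliminating $x$ and $y$, the curve $C\subset(\CC^m,0)$ is defined by $m-2$ forms of degree $d$ and by $f$, whose initial form is $G(x,y)$.
These initial forms define the Kummer cover of the plane curve $G=0$, which is a reduced complete intersection curve.
Hence $C$ is ordinary, and \eqref{limit} completes the proof.
\end{proof}

\begin{rmk}
For any reduced complete intersection curve, $J_C$ is contained in the conductor by \eqref{gen}.
Lemma~\ref{jac} then gives the classical bound $\tau\ge\delta\ge\mu/2$.
So the supremum of $\mu/\tau$ over all such curves is finite, and it is at least $\sqrt2$ by Theorem~\ref{main}.
In the plane the supremum is approached by ordinary multiple points.
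If this persists in higher codimension, then the supremum equals $\sqrt2$.
\end{rmk}

\end{document}
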